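\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\ps{p\!\!\!/}
\def\eqd{\doteq}
\def\la{\langle}
\def\ra{\rangle}
\def\PP{{\cal P}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\LARGE Quark Condensate and Instanton Density}\\[0.3cm]
{\LARGE without Infrared Cutoff for Several Flavors}\\[0.8cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the gas of instantons and anti-instantons with the unmodified
one-loop size density and the full zeromode determinant of $N_f$ massless
flavors. For one flavor Hutter found a finite quark condensate by
working in regular gauge. We prove, with no mean field approximation, that
the Pauli principle bounds the vacuum energy, the instanton density and the
condensate at any fixed resolution, uniformly in the cutoff on instanton
sizes. This holds in regular gauge for all $N_c$ and $N_f$ with
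$b=\frac{11}{3}N_c-\frac23N_f>4$. In singular gauge it holds for
$N_f\ge N_c-1$, which includes three colors with two or three flavors.
With fewer flavors the energy and density diverge, with an exponent that we
determine. In the convergent cases, and only in these, the gap equation
without cutoff has a solution with a finite nonzero local condensate. At
large $N_c$ in regular gauge this condensate is Hutter's value divided by
$N_f^2$.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The semiclassical weight of an instanton grows like a high power of its
radius. Calculations of the quark condensate therefore usually begin by
removing the large instantons. Hutter \cite{Hut,Hut2} observed that this is
not always necessary. He resummed the one instanton self energy, integrated
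over all radii, and found a finite condensate.

His calculation has three limitations. It treats one flavor, so there is no
chiral symmetry that could break spontaneously. It needs regular gauge,
whereas instantons are superposed in singular gauge, where his integral
diverges. Finally, the resummation is exact only for one flavor, where the
instanton vertex is bilinear in the quark field.

In section \ref{sec2} we bound the complete partition function for $N_f$
flavors from above and below. This decides exactly when the gas is infrared
finite. In section \ref{sec3} we bound the condensate in the same ensemble,
construct the symmetry breaking solution of the gap equation, and evaluate
it at large $N_c$. The results and their limits are collected in
section \ref{disc}. We first define the ensemble and review earlier work.

%---------------------------------------------------------------%
\subsection{Instantons with Light Quarks}
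%---------------------------------------------------------------%
Let $\gamma=(z,O,\rho,Q)$ denote position, color orientation, radius and
charge $Q=\pm1$. We use the word instanton for both charges. The one-loop
measure \cite{tHo,Ber}, with one power of the mass per flavor taken out, is
\begin{equation}\label{mu}
 \int\! d\gamma=\sum_{Q}\int\! d^4z\,dO\int_0^R\! d\mu(\rho),\qquad
 d\mu=\zeta\,\rho^{\,b+N_f-5}d\rho,\qquad b=\tfrac{11}{3}N_c-\tfrac23N_f .
\end{equation}
Here $\int dO=1$, and $R$ is the infrared cutoff that we want to remove. In
the conventions of \cite{Hut},
$\zeta=\frac12(1.34)^{N_f}C_{N_c}S_0^{2N_c}\Lambda^b$, where $C_{N_c}$ is the
one-loop constant and $S_0=8\pi^2/g_0^2$. The proofs use only $\zeta>0$.

Throughout we assume $N_c\ge2$, $N_f\ge1$ and $b>4$. The last condition
serves to control {\it small} instantons. For $N_c=3$ it means $N_f\le10$.

The normalized zeromode $\psi_\gamma$ has definite chirality, and
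\begin{equation}\label{zm}
 \int\! dO\,\psi_\gamma(p)\psi_\gamma^\dagger(p)
 =\frac{\varphi^2}{N_c}\,\frac{1\pm\gamma_5}{2},\qquad
 |\psi_\gamma(p)|^2=2\varphi^2,\qquad
 \varphi=\frac{2\pi\rho}{p}F(p\rho).
\end{equation}
The form factor $F$ is continuous, positive and decreasing in both gauges
(appendix \ref{appa}), with
\begin{equation}\label{FF}
 F_{reg}(x)=2e^{-x},\qquad F_{sing}(0)=1,\qquad
 \lim_{x\to\infty}x^3F_{sing}(x)=6 .
\end{equation}

We work on a torus of volume $V=L^4$ with quarks antiperiodic in all
directions. The zeromodes are periodized, i.e.\ $\psi_\gamma(p)$ is evaluated
at the allowed momenta, and $\la f|g\ra=V^{-1}\sum_pf^\dagger(p)g(p)$.
Put $\chi_\gamma=\ps\,\psi_\gamma$. By (\ref{zm}), the following operator is
multiplication by a scalar function of $p$:
\begin{equation}\label{avg}
 \sum_Q\int\! d^4z\,dO\;|\chi_\gamma\ra\la\chi_\gamma|=p\,k(p,\rho),\qquad
 k(p,\rho):=\frac{4\pi^2\rho^2F^2(p\rho)}{N_c\,p}.
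\end{equation}
Both $k$ and $pk$ decrease with $p$.

The theory consists of free quarks, with propagator $G_0=(m+i\ps)^{-1}$,
coupled by the 't~Hooft vertex
$\int d\gamma\prod_f(\bar\Psi_f\chi_\gamma)(\chi_\gamma^\dagger\Psi_f)$.
Its partition function, normalized to the free one, is
\begin{equation}\label{Z}
 Z=\sum_{N=0}^\infty\frac1{N!}\int\! d\gamma_1\cdots d\gamma_N\,
   (\det T)^{N_f},\qquad T_{IJ}=\la\chi_I|G_0|\chi_J\ra .
\end{equation}
We take (\ref{Z}) as the definition of the ensemble. At $m=0$ only neutral
configurations contribute, and $\det T=|\det T_{+-}|^2$, where $T_{+-}$ is
the usual matrix of overlaps $\la\psi_I|\ps|\psi_{\bar I}\ra$ between
opposite charges \cite{LB,DP2,SS}. The parameter $m\ge0$ serves only as a
source for $\bar\Psi\Psi$. As in \cite{Hut}, there is no gluonic interaction
between instantons, and the gauge enters through $F$.

The pressure (minus the vacuum energy density) and the instanton density are
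\[
 P=V^{-1}\ln Z,\qquad n=\la N\ra/V,\qquad L\to\infty .
\]
We do not assume that these limits exist. Every inequality below holds for
all limit points.

%---------------------------------------------------------------%
\subsection{Earlier Work on Large Instantons}
%---------------------------------------------------------------%
The known remedies for the infrared problem add something to the one-loop
measure. Examples are a hard core \cite{Ilg,MK}, the classical repulsion of
the sum ansatz \cite{DP1,DPW} (which depends on the ansatz \cite{Ver}), a
frozen coupling \cite{Shu95}, a confining background \cite{AF}, and a
suppression attributed to topological charge screening \cite{scr}. The
zeromode determinant has been studied numerically together with gluonic
interactions \cite{Shu88,SS}. A recent review is \cite{SZ}.

Self-consistent equations for the quark mass go back to
\cite{Cal,CDG,CC,CM}, and the replacement of the current mass in the
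instanton weight by an effective mass is discussed in \cite{SVZ}. The form we
use is that of Diakonov and Petrov \cite{DP2}, with a distribution of radii
as in \cite{GMS}. That a size dependent effective mass can damp large
instantons is implicit in these equations. We claim neither the gap equation
nor this heuristic. The use of Gram inequalities to express the Pauli
principle is taken from constructive field theory, see e.g.\ \cite{GK}.

What we have not found in earlier work are cutoff independent bounds on the
full sum (\ref{Z}), the sharp flavor threshold, an existence proof for the
gap equation without cutoff, and its large $N_c$ solution for $N_f\ge2$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{On the Pauli Principle in the Instanton Gas}\label{sec2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
%---------------------------------------------------------------%
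\subsection{Generalities}
%---------------------------------------------------------------%
Each instanton occupies one quark state of every flavor. A large instanton
couples mainly to states of momentum $p\lesssim1/\rho$, and there are few of
these. Once they are filled, a further large instanton has to use the tail
of its form factor, at a cost $F^{2N_f}$. The estimates below make this
picture precise.

We first check that the weights in (\ref{Z}) are nonnegative for $m>0$.
The matrix $T+T^\dagger$ is the Gram matrix of the $\chi_I$ with weight
$2m/(p^2+m^2)$. Hence $\det T=0$ only if the $\chi_I$ are linearly dependent,
and then the determinant stays zero when instantons are added. For any other
configuration $\omega$ the quark propagator is
\[
 G_\omega=G_0-\sum_{I,J}G_0|\chi_I\ra(T^{-1})_{IJ}\la\chi_J|G_0 .
\]
We have $\la\chi_I|G_\omega=0$, and the range of $(m+i\ps)G_\omega-1$ lies in
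the span of the $\chi_I$. Thus
$G_\omega^\dagger(m+i\ps)G_\omega=G_\omega^\dagger$. Adding the adjoint gives
\begin{equation}\label{pos}
 G_\omega+G_\omega^\dagger=2m\,G_\omega^\dagger G_\omega\ \ge\ 0 .
\end{equation}
Since all $\chi$ are chiral, $\gamma_5G_\omega\gamma_5=G_\omega^\dagger$, and
$\la\chi_\gamma|G_\omega|\chi_\gamma\ra$ is real. The Schur complement
formula now reads
\begin{equation}\label{schur}
 \det T_{\omega\cup\gamma}=m_\omega(\gamma)\,\det T_\omega,\qquad
 m_\omega(\gamma):=\la\chi_\gamma|G_\omega|\chi_\gamma\ra\ge0 ,
\end{equation}
and positivity follows by induction on $N$.

The radii will enter only through the function
\begin{equation}\label{h}
 h_R(p):=\Big(\int_0^R\! d\mu(\rho)\,k(p,\rho)^{N_f}\Big)^{1/N_f}.
\end{equation}
The substitution $x=p\rho$ shows that, as $R\to\infty$,
\begin{equation}\label{H}
 h_R(p)\nearrow Hp^{-\alpha},\qquad \alpha=4+\frac{b-4}{N_f}>4,
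\end{equation}
\begin{equation}\label{Hint}
 H^{N_f}=\zeta\Big(\frac{4\pi^2}{N_c}\Big)^{N_f}
 \int_0^\infty\! dx\;x^{\,b+3N_f-5}F(x)^{2N_f}.
\end{equation}
In regular gauge the integral equals
$4^{N_f}\Gamma(b+3N_f-4)/(2N_f)^{b+3N_f-4}$ and is always finite. In singular
gauge (\ref{FF}) gives
\begin{equation}\label{thr}
 H<\infty\ \Longleftrightarrow\ b<b_*:=3N_f+4
 \ \Longleftrightarrow\ N_f\ge N_c-1 ,
\end{equation}
because $3(b-b_*)=11(N_c-N_f)-12$. In particular $b=b_*$ never occurs.

For $b>b_*$ in singular gauge we keep $R$ finite and define $\kappa_R$ by
$\kappa_R^{b_*}=\zeta R^{\,b-b_*}$. There are positive constants $C_1,C_2$,
depending only on $N_c$ and $N_f$, such that
\begin{equation}\label{hdiv}
 C_1\,\kappa_R^{b_*}p^{-7N_f}\ \le\ h_R(p)^{N_f}\ \le\
 C_2\,\kappa_R^{b_*}p^{-7N_f}.
\end{equation}
The upper bound holds for all $p$, since $x^3F$ is bounded. The lower bound
holds for $pR\ge2$ and follows by keeping only $R/2<\rho<R$ in (\ref{h}).

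%---------------------------------------------------------------%
\subsection{An Upper Bound}\label{upper}
%---------------------------------------------------------------%
For vectors $u_1,\dots,u_N$ in a Hilbert space and any trace class operator
$K\ge0$,
\begin{equation}\label{gram}
 \det\la u_I|u_J\ra\ \le\ \Det(1+K)\prod_{I=1}^N\la u_I|(1+K)^{-1}|u_I\ra .
\end{equation}
To see this, put $w_I=(1+K)^{-1/2}u_I$. The left side is the expectation
value of the $N$-th exterior power of $1+K$ in the vector
$w_1\wedge\dots\wedge w_N$. Each eigenvalue of this exterior power is a
product of $N$ eigenvalues of $1+K$ with different labels, so it is at most
$\Det(1+K)$. Hadamard's inequality
$\|w_1\wedge\dots\wedge w_N\|\le\prod\|w_I\|$ then gives (\ref{gram}). The
point is that the price $\Det(1+K)$ is paid only once, however large $N$ is.

Take $u_I=(p^2+m^2)^{-1/4}\chi_I$. Then $T_{IJ}=\la u_I|W|u_J\ra$ with the
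unitary operator $W=(m-i\ps)/\sqrt{p^2+m^2}$. The Cauchy--Schwarz inequality
in the exterior power gives $|\det T|\le\det\la u_I|u_J\ra$. Let $K$ be
multiplication by a function $K(p)$. For all $m\ge0$,
\[
 \Det(1+K)=\prod_p(1+K(p))^{4N_c},\qquad
 \la u_I|(1+K)^{-1}|u_I\ra\le\frac{2N_c}{V}\sum_p\frac{k(p,\rho_I)}{1+K(p)} .
\]
The bound on $(\det T)^{N_f}$ factorizes, so the sum over $N$ exponentiates.
Minkowski's inequality in $L^{N_f}(\mu)$ then yields
\begin{equation}\label{up0}
 \frac{\ln Z}{V}\ \le\ \frac{4N_cN_f}{V}\sum_p\ln(1+K(p))
 +2\Big(\frac{2N_c}{V}\sum_p\frac{h_R(p)}{1+K(p)}\Big)^{N_f}.
\end{equation}

Suppose $H<\infty$. Insert $h_R\le Hp^{-\alpha}$ and choose
$K=(\kappa/p)^\alpha$. Both summands are now decreasing integrable functions
of $|p|$, so the Riemann sums converge as $L\to\infty$. With
$\int_p=\int d^4p/(2\pi)^4$,
\[
 2N_c\int_p\frac1{p^\alpha+\kappa^\alpha}=c\,\kappa^{4-\alpha},\qquad
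 4N_c\int_p\ln\Big(1+\frac{\kappa^\alpha}{p^\alpha}\Big)
 =\frac\alpha2\,c\,\kappa^4,
\]
where $c$, and our choice of $\kappa$ from now on, are
\begin{equation}\label{kappa}
 c=\frac{N_c}{4\pi\alpha\sin(4\pi/\alpha)},\qquad
 \kappa^b=c^{N_f-1}H^{N_f}.
\end{equation}
Note that $\kappa\propto\zeta^{1/b}\propto\Lambda$. Since
$N_f(\alpha-4)=b-4$, the last term of (\ref{up0}) is at most $2c\kappa^4$, and
\begin{equation}\label{up}
 P\ \le\ P_+:=\tfrac12(b+4N_f)\,c\,\kappa^4
 \qquad\mbox{for all }R\le\infty,\ m\ge0 .
\end{equation}

The function $\ln Z$ is convex in $\ln\zeta$, with derivative $\la N\ra$.
Compare $\zeta$ with $e^{\pm\tau}\zeta$. For every $\tau>0$ and every lower
bound $P_-$ on $P$,
\begin{equation}\label{conv}
 \frac{P_--e^{-4\tau/b}P_+}{\tau}\ \le\ n\ \le\
 \frac{e^{4\tau/b}P_+-P_-}{\tau}.
\end{equation}
Since $Z\ge1$ we may take $P_-=0$. With $\tau=b/4$,
\begin{equation}\label{nup}
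 n\ \le\ 2e\,(1+4N_f/b)\,c\,\kappa^4
 \qquad\mbox{for all }R\le\infty,\ m\ge0 .
\end{equation}
So the density of instantons of all sizes together is finite, although
$\int_0^\infty d\mu=\infty$.

%---------------------------------------------------------------%
\subsection{A Lower Bound}
%---------------------------------------------------------------%
Let $m=0$, $N_f\ge2$ and $r=N_f/(N_f-1)$. For a function $y(\rho)\ge0$ in
$L^r(\mu)$ define
\begin{equation}\label{t}
 t(p)=\int_0^R\! d\mu\;k(p,\rho)\,y(\rho)\ \le\ \|y\|_r\,h_R(p).
\end{equation}
By (\ref{avg}), $\int d\gamma\,y\,|u_\gamma\ra\la u_\gamma|$ is multiplication
by $t$. It is trace class by (\ref{H}) or (\ref{hdiv}). At each momentum $W$
has eigenvalues $\pm i$, each $2N_c$ times. Fredholm's expansion therefore
gives
\[
 \sum_N\frac1{N!}\int\prod_I d\gamma_I\,y(\rho_I)\;\det T
 =\Det(1+Wt)=\prod_p\big(1+t^2(p)\big)^{2N_c}.
\]
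Apply H\"older's inequality on the space of all configurations to the two
factors $\det T$ and $\prod_Iy(\rho_I)$. The left side is then at most
$Z^{1/N_f}\exp(2V\|y\|_r^r/r)$. Hence
\begin{equation}\label{low}
 P\ \ge\ \PP[y]:=2N_cN_f\int_p\ln\big(1+t^2(p)\big)
 -2(N_f-1)\int_0^R\! d\mu\;y^r .
\end{equation}
For $N_f=1$ we set $y=1$ and drop the last term, and (\ref{low}) is an
equality. We shall see that $\PP$ is the mean field pressure.

For a momentum $q$ consider the trial function
\begin{equation}\label{yq}
 y_q(\rho)=\big(k(q,\rho)/h_R(q)\big)^{N_f-1}.
\end{equation}
It has $\|y_q\|_r=1$ and gives $t(p)\ge t(q)=h_R(q)$ for $p\le q$. Put
$y=\lambda y_q$ with $\lambda=(c_0q^4)^{1-1/N_f}$ and $c_0=N_c/16\pi^2$.
Keeping only the ball $p<q$, for which $\int_p1=q^4/32\pi^2$, we obtain
\begin{equation}\label{lowq}
 P\ \ge\ \sup_y\PP[y]\ \ge\
 2c_0q^4\ln\Big[\Big(\frac{c_0q^4}{e}\Big)^{N_f-1}h_R(q)^{N_f}\Big].
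\end{equation}

%---------------------------------------------------------------%
\subsection{The Flavor Threshold}
%---------------------------------------------------------------%
First let $H<\infty$ and $R\to\infty$. The right side of (\ref{lowq}) tends to
$2c_0b\,q^4\ln(\kappa_0/q)$, where $\kappa_0^b=(c_0/e)^{N_f-1}H^{N_f}$. At
$q^4=\kappa_0^4/e$ this gives, for $m=0$,
\begin{equation}\label{two}
 \frac{b}{2e}\,c_0\kappa_0^4\ \le\ P\ \le\ \frac{b+4N_f}{2}\,c\,\kappa^4 .
\end{equation}
Taking $\tau$ large in (\ref{conv}) shows that $n$ is also bounded away from
zero.

Now take singular gauge with $N_f\le N_c-2$. The upper bound in (\ref{hdiv})
has the form $h_R\le H'p^{-7}$, and $7=4+(b_*-4)/N_f$. Section \ref{upper}
therefore applies with $b_*$ in place of $b$ and gives
$P\le{\rm const}\cdot\kappa_R^4$. By the lower bound in (\ref{hdiv}), the
argument of the logarithm in (\ref{lowq}) is at least
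${\rm const}\cdot(\kappa_R/q)^{b_*}$. Choose $q=\varepsilon\kappa_R$ with a
small fixed $\varepsilon$. For large $R$ we have $qR\ge2$, and so
$P\ge{\rm const}\cdot\kappa_R^4$ with a positive constant. Inequality
(\ref{conv}), again with $b_*$, transfers both bounds to $n$. Thus at $m=0$
\begin{equation}\label{div}
 P\ \asymp\ n\ \asymp\ \Lambda^4(\Lambda R)^{4(b-b_*)/b_*}
 \qquad(R\to\infty),
\end{equation}
where $\asymp$ means that the ratio stays between two positive constants.

So $H<\infty$ is necessary and sufficient for a finite vacuum energy and a
finite density. The divergence in singular gauge met in \cite{Hut} is the
case $N_c=3$, $N_f=1$. A second flavor removes it, since then
$b=29/3<10=b_*$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Quark Condensate}\label{sec3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
%---------------------------------------------------------------%
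\subsection{A Bound in the Full Ensemble}
%---------------------------------------------------------------%
Let $m>0$ and $H<\infty$. Denote by $\sigma(p)$ the color and Dirac trace of
the diagonal momentum block of the averaged propagator $\la G_\omega\ra$. It
is real by $\gamma_5$-hermiticity and nonnegative by (\ref{pos}). The
condensate per flavor at resolution $q$ is
\[
 \Sigma(q):=\frac1V\sum_{|p|<q}\sigma(p).
\]
At $m>0$ such an ultraviolet regularization is needed already for free quarks.

Single out one instanton in (\ref{Z}) and use (\ref{schur}). This gives the
exact relation
\[
 \la N\ra=\int\! d\gamma\;\big\la m_\omega(\gamma)^{N_f}\big\ra ,
\]
known for point processes as the Georgii--Nguyen--Zessin identity \cite{NZ}.
By (\ref{avg}), the mean of $m_\omega(\gamma)$ over $\omega,z,O,Q$ at fixed
$\rho$ is
\begin{equation}\label{mbar}
 \frac1{2V}\sum_pp\,k(p,\rho)\,\sigma(p)\ \ge\
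 \tfrac12\,q\,k(q,\rho)\,\Sigma(q).
\end{equation}
Jensen's inequality therefore gives
\[
 \la N\ra/V\ \ge\ 2\,\big[\tfrac12\,q\,h_R(q)\,\Sigma(q)\big]^{N_f}.
\]
Together with (\ref{nup}) this bounds $\Sigma(q)$ for $L\to\infty$. The bound
is independent of $m$ and improves as $R$ grows. For $R\to\infty$ it becomes
\begin{equation}\label{Sq}
 \Sigma(q)\ \le\ 2c\,\big[e(1+4N_f/b)\big]^{1/N_f}\;
 q^3\Big(\frac q\kappa\Big)^{(b-4)/N_f}.
\end{equation}
In particular (\ref{Sq}) holds in the order of limits $L\to\infty$, $m\to0$,
$R\to\infty$. Large instantons thus cause no divergence of the condensate.
The bound also shows that the suppression of soft quarks noticed in
\cite{Hut} persists in the full ensemble for any number of flavors.

%---------------------------------------------------------------%
\subsection{Effective Quark Mass}
%---------------------------------------------------------------%
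To obtain the local condensate we now pass to the self energy resummation.
The propagator is $(M(p)+i\ps)^{-1}$, and the $N_f-1$ spectator flavors at
each vertex are closed with this same propagator. By (\ref{avg}) and
(\ref{mbar}), the ratio $t=M/p$ obeys the gap equation
\begin{equation}\label{gap}
 t(p)=\int\! d\mu\;k(p,\rho)\,m_*(\rho)^{N_f-1},\qquad
 m_*(\rho)=2N_c\int_pk(p,\rho)\,\frac{t(p)}{1+t^2(p)} .
\end{equation}
Unless stated otherwise, $R=\infty$ from here on. For $N_f=1$ the solution is
$t=(\kappa/p)^b$, which in regular gauge is the mass found in \cite{Hut}.
For $N_f\ge2$ there is always the chirally symmetric solution $t=0$. We show
that {\it a finite positive solution exists if and only if $H<\infty$}.

Suppose that $t$ is such a solution and fix $q$. As in (\ref{mbar}),
$m_*(\rho)\ge a\,k(q,\rho)$ with some $a>0$ independent of $\rho$. The first
equation gives $t(q)\ge a^{N_f-1}H^{N_f}q^{-\alpha N_f}$. Hence $H<\infty$.

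Conversely, let $H<\infty$ and $N_f\ge2$. We maximize $\PP[y]$ over $y\ge0$ in
$L^r(\mu)$. By (\ref{t}), $t\le\|y\|_rHp^{-\alpha}$, so
\[
 \PP[y]\ \le\ {\rm const}\cdot\|y\|_r^{4/\alpha}-2(N_f-1)\|y\|_r^r,
 \qquad 4/\alpha<1<r .
\]
A maximizing sequence is therefore bounded, and a subsequence converges
weakly to some $y\ge0$. Since $k(p,\cdot)\in L^{N_f}(\mu)$, the functions $t$
converge at every $p$. The first term of $\PP$ converges by dominated
convergence, and the norm is weakly lower semicontinuous. So $y$ is a
maximizer. It is not zero, because the supremum is positive by (\ref{lowq})
with small $q$. Consequently $0<t(p)<\infty$ for all $p>0$.

Extend $\PP$ to real $y$ by writing $|y|^r$ in the last term. Since
$\PP[y]\le\PP[|y|]$, our $y$ is still a maximizer. Vary it by a bounded
function $\eta$ of compact support in $(0,\infty)$. The variation of $t$ is
$O(1/p)$ at small $p$ and $O(p^{-\alpha})$ at large $p$, hence integrable, and
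$|\partial_t\ln(1+t^2)|\le1$. We may thus differentiate under the integral:
\[
 0=\delta\PP=2N_f\int\! d\mu\;\eta\,\big(m_*-y^{r-1}\big).
\]
Therefore $y=m_*^{N_f-1}$, which is (\ref{gap}). We call a solution obtained
in this way {\it maximal}. It has the lowest mean field vacuum energy,
strictly below that of the symmetric solution.

Next we bound the mass. Put $Y=\int d\mu\,m_*^{N_f}=\|y\|_r^r$, which is
finite for a maximal solution. Multiplying the second equation of (\ref{gap})
by $y$ and integrating gives the sum rule of \cite{DP2},
\[
 Y=2N_c\int_p\frac{t^2}{1+t^2}.
\]
Define $\kappa_1$ by $\kappa_1^\alpha=Y^{1/r}H$. Then
$t\le(\kappa_1/p)^\alpha$ by (\ref{t}), and the sum rule implies
\[
 Y\le\frac{N_c\,\kappa_1^4}{8\pi\alpha\sin(2\pi/\alpha)}
 =c\,\kappa_1^4\cos\frac{2\pi}\alpha\le c\,\kappa_1^4 .
\]
Hence $\kappa_1^{\alpha N_f}\le(c\kappa_1^4)^{N_f-1}H^{N_f}$, which by
(\ref{kappa}) says $\kappa_1\le\kappa$. Every solution with finite $Y$ thus
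satisfies
\begin{equation}\label{env}
 M(p)\ \le\ p\,(\kappa/p)^\alpha .
\end{equation}
For $N_f=1$ this is an equality.

%---------------------------------------------------------------%
\subsection{The Local Condensate}
%---------------------------------------------------------------%
For a maximal solution the condensate per flavor is
\begin{equation}\label{Sig}
 \Sigma=|\la\bar\Psi\Psi\ra|=4N_c\int_p\frac{M}{p^2+M^2}
 =\frac{N_c}{2\pi^2}\int_0^\infty\! dp\;p^2\frac{t}{1+t^2}.
\end{equation}
Use $t/(1+t^2)\le\frac12$ for $p<\kappa$ and (\ref{env}) for $p>\kappa$.
This gives
\begin{equation}\label{Sfin}
 0\ <\ \Sigma\ \le\
 \frac{N_c}{2\pi^2}\Big(\frac16+\frac1{\alpha-3}\Big)\kappa^3 ,
\end{equation}
with neither an infrared nor an ultraviolet cutoff.

The same solutions are reached by removing a cutoff. At finite $R$ a
maximizer exists by the argument above. Truncating a fixed $y$ at $R$ changes
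$\PP[y]$ by an amount that tends to zero. So for $R\to\infty$ the maximizers
with cutoff form a maximizing sequence of the problem without cutoff. Along a
subsequence their masses converge pointwise to a maximal solution, and their
condensates converge by (\ref{env}) and dominated convergence.

%---------------------------------------------------------------%
\subsection{$N_c\to\infty$}
%---------------------------------------------------------------%
Take regular gauge and $m=0$, and keep $N_f$ and $S_0/b$ fixed. We write
$A\eqd B$ if $A/B\to1$. Then $\alpha\eqd b/N_f$ and $c\eqd N_c/16\pi^2$.
Stirling's formula in (\ref{Hint}) and (\ref{kappa}) gives
\begin{equation}\label{kN}
 \kappa\eqd\frac{b\,\zeta^{1/b}}{2eN_f}\eqd\frac{\beta b\Lambda}{2N_f},
 \qquad P_+\eqd\frac{N_c\,b\,\kappa^4}{32\pi^2},
\end{equation}
where $\beta=\lim\zeta^{1/b}/e\Lambda\approx(2.22/e)(S_0/b)^{6/11}$ is the
constant of \cite{Hut}.

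\paragraph{Pressure and density.}
The two bounds of section \ref{sec2} meet in this limit. Fix an integer
$\ell$, let $q_j=j\kappa/\ell$, and take
\[
 y=\frac\lambda\ell\sum_{j=1}^\ell y_{q_j},\qquad
 \lambda=(c\kappa^4)^{1-1/N_f},\qquad\mbox{so that}\quad
 \lambda H=\kappa^\alpha .
\]
The last term of $\PP[y]$ has modulus at most $2(N_f-1)c\kappa^4=o(P_+)$. On
the shell $q_{j-1}<p\le q_j$ we have $t\ge(\kappa/q_j)^\alpha/\ell$, hence
$\ln(1+t^2)\ge2\alpha\ln(\kappa/q_j)-2\ln\ell$. Let first $N_c\to\infty$ and
then $\ell\to\infty$. Since $\int_{p<\kappa}\ln(\kappa/p)=\kappa^4/128\pi^2$,
we find $\liminf(\sup\PP/P_+)\ge1$. Now use (\ref{conv}) with $P_-=\sup\PP$ and
$\tau=\varepsilon b$, and let $\varepsilon\to0$ at the end. For the full
ensemble (\ref{Z}) this proves
\begin{equation}\label{PN}
 P\eqd\sup\PP\eqd\frac{N_c\,b\,\kappa^4}{32\pi^2},\qquad
 n\eqd\frac{N_c\,\kappa^4}{8\pi^2}=4N_c\int_{p<\kappa}1 .
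\end{equation}
There is one instanton for each quark state of a given flavor with
$p<\kappa$. The scale $\kappa$ is thus a Euclidean Fermi momentum.

\paragraph{The mass below $\kappa$.}
Use units with $\kappa=1$ and let $t$ be any maximal solution. By (\ref{env}),
\[
 \sup\PP\ \le\ 2N_cN_f\int_p\ln(1+t^2)\ \le\
 2N_cN_f\int_p\ln(1+p^{-2\alpha})\ \eqd\ P_+ .
\]
By (\ref{PN}), the nonnegative function
$\alpha^{-1}[\ln(1+p^{-2\alpha})-\ln(1+t^2)]$ therefore tends to zero in $L^1$.
Since $t$ is decreasing, a deficit at one point would persist on an interval
to its right. Hence
\begin{equation}\label{pw}
 \alpha^{-1}\ln t(p)\to-\ln p\qquad\mbox{for every }0<p<1 .
\end{equation}
The function $t$ decreases continuously and strictly from $\infty$ to $0$.
Define $p_c$ by $t(p_c)=1$. Then (\ref{env}) and (\ref{pw}) give $p_c\to1$.

\paragraph{The mass near $\kappa$.}
In regular gauge $M(p)$ is a positive superposition of the exponentials
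$e^{-2p\rho}$, so $g=\alpha^{-1}\ln M$ is convex. Its secant slope
\[
 s(p)=\frac{g(p)-g(p_c)}{p-p_c}
\]
is therefore nondecreasing, and $g(p_c)=\alpha^{-1}\ln p_c\to0$. By (\ref{pw})
and (\ref{env}),
\[
 \lim s(1-\varepsilon)=\frac{\ln(1-\varepsilon)}\varepsilon,\qquad
 \limsup s(1+\varepsilon)\le-\frac{\ln(1+\varepsilon)}\varepsilon .
\]
Both right sides tend to $-1$ as $\varepsilon\to0$. So $s(p)\to-1$ at fixed
$\xi=\alpha(p-p_c)\ne0$, and
\[
 t(p)=\frac{p_c}{p}\,e^{\xi s(p)}\ \to\ e^{-\xi}.
\]
For large $N_c$ and $p\le2$ we also have $s(p)\le s(2)\le-\frac12$. This gives
the integrable majorant $t/(1+t^2)\le e^{-|\xi|/2}$. By (\ref{env}), the range
$p>2$ contributes only $O(2^{-\alpha})$ to the last integral in (\ref{Sig}).
Dominated convergence yields
\[
 \alpha\int_0^\infty\! dp\;p^2\frac t{1+t^2}\ \to\
 \int_{-\infty}^\infty\frac{d\xi}{2\cosh\xi}=\frac\pi2 .
\]
Restoring units, every maximal solution has
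\begin{equation}\label{SN}
 p_c\eqd\frac{\beta b\Lambda}{2N_f},\qquad
 \Sigma\eqd\frac{N_c\kappa^3}{4\pi\alpha}\eqd\frac{3N_f}{44\pi}\,p_c^3
 \eqd\frac{3}{352\pi}\,\frac{(\beta b\Lambda)^3}{N_f^2}.
\end{equation}
For $N_f=1$ these are the relations $\Sigma^{1/3}\approx0.139\,\beta b\Lambda$
and $p_c\approx3.59\,\Sigma^{1/3}$ of \cite{Hut}.

%---------------------------------------------------------------%
\subsection{Discussion}\label{disc}
%---------------------------------------------------------------%
We can now state the main result. {\it Let $b>4$.
\begin{enumerate}
\item In regular gauge, and in singular gauge for $N_f\ge N_c-1$, the
 ensemble (\ref{Z}) needs no cutoff on the radii. Its pressure, its density
 and its condensate at resolution $q$ obey (\ref{two}), (\ref{nup}) and
 (\ref{Sq}). The gap equation has a maximal solution, and every such solution
 has a finite nonzero local condensate obeying (\ref{Sfin}).
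\item In singular gauge for $N_f\le N_c-2$, pressure and density diverge as in
 (\ref{div}), and the gap equation without cutoff has no finite positive
 solution.
\item In regular gauge at large $N_c$ and fixed $N_f$, the pressure and density
 of the full ensemble are given by (\ref{PN}), and the condensate of the
 maximal solutions by (\ref{SN}).
\end{enumerate}}

The limits of these statements are as follows. For $N_f\ge2$, the
nonvanishing of the condensate and its finiteness at $q=\infty$ are proved for
the gap equation, that is, within the self energy resummation. In the full
ensemble we have only the upper bound (\ref{Sq}). We have not shown that the
maximal solution is unique at finite $N_c$.

All statements concern the one-loop zeromode ensemble and not QCD itself.
They refer to the chiral limit, since the zeromode approximation fails for
radii $\rho\gtrsim1/m$. For $N_c=3$ and $2\le N_f\le10$ finiteness holds in both
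gauges, but the numerical values still depend on the gauge through $F$.

Finally, a finite density does not make the gas dilute. In singular gauge the
inequality $m_*\ge a\,k(q,\rho)$ shows that the mean field size distribution
$2m_*^{N_f}d\mu/d\rho$ falls no faster than $\rho^{\,b-b_*-1}$. For $N_c=3$ and
$N_f=2$ this is $\rho^{-4/3}$. Gluonic effects can therefore still be essential
for the size distribution, and we draw no numerical conclusions. A repulsive
interaction would only lower the weights in (\ref{Z}), so (\ref{up}) and
(\ref{nup}) would remain valid.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The finite condensate of \cite{Hut} is the one flavor case of a general
effect: with massless quarks, Fermi statistics limits the number of large
instantons. Whether this is enough to make the gas finite is decided by the
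single integral (\ref{Hint}). For three colors and two or three flavors it is
enough even in singular gauge. The one-loop gas then has a finite vacuum
energy and a finite density without any cutoff or repulsive core, and its gap
equation breaks chiral symmetry with a finite condensate.

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Form Factors in Singular and Regular Gauge}\label{appa}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
For $\rho=1$ and $z=0$ the zeromodes are \cite{tHo}
\[
 \psi_{reg}(x)=\frac{\sqrt2\;\epsilon}{\pi(x^2+1)^{3/2}},\qquad
 \psi_{sing}(x)=\frac{\sqrt2\;x\!\!\!/\,\epsilon'}{\pi|x|(x^2+1)^{3/2}} .
\]
Here $\epsilon$ and $\epsilon'$ are constant unit spinors of opposite
chirality, in which spin and an $SU(2)$ subgroup of color are coupled to a
singlet. The color average of $\epsilon\epsilon^\dagger$ is the chiral
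projector divided by $2N_c$, and likewise for $\epsilon'$. This gives the
matrix structure in (\ref{zm}).

The Fourier transform of $(x^2+1)^{-3/2}$ is $4\pi^2e^{-p}/p$, so
$F_{reg}(p)=2e^{-p}$. In singular gauge a Feynman parameter gives
\[
 \frac{x_\mu}{|x|(x^2+1)^{3/2}}
 =-\frac1\pi\int_0^1\! du\,\sqrt{\frac u{1-u}}\;\partial_\mu\frac1{x^2+u}.
\]
The transform of $(x^2+u)^{-1}$ is $4\pi^2\sqrt u\,K_1(p\sqrt u)/p$. Hence
\[
 F_{sing}(p)=\frac2\pi\int_0^1\! du\,\sqrt{\frac u{1-u}}\;
 p\sqrt u\,K_1(p\sqrt u).
\]
The function $vK_1(v)$ is positive, tends to $1$ as $v\to0$, and has
derivative $-vK_0(v)<0$. So $F_{sing}$ is continuous, positive and decreasing,
with $F_{sing}(0)=1$. The substitution $v=p\sqrt u$ gives
\[
 \lim_{p\to\infty}p^3F_{sing}(p)=\frac4\pi\int_0^\infty\! dv\,v^3K_1(v)=6 .
\]

\begin{thebibliography}{99}
\bibitem{Hut} M.~Hutter, {\it Gauge invariant quark propagator in the
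 instanton background}, hep-ph/9502361.
\bibitem{Hut2} M.~Hutter, {\it Instantons in QCD: theory and application of
 the instanton liquid model}, hep-ph/0107098, chapter 8.
\bibitem{tHo} G.~'t~Hooft, Phys.\ Rev.\ D14 (1976) 3432.
\bibitem{Ber} C.~Bernard, Phys.\ Rev.\ D19 (1979) 3013.
\bibitem{LB} C.~Lee, W.A.~Bardeen, Nucl.\ Phys.\ B153 (1979) 210.
\bibitem{DP2} D.I.~Diakonov, V.Yu.~Petrov, Nucl.\ Phys.\ B272 (1986) 457.
\bibitem{SS} T.~Sch\"afer, E.V.~Shuryak, Rev.\ Mod.\ Phys.\ 70 (1998) 323,
 hep-ph/9610451.
\bibitem{Ilg} E.-M.~Ilgenfritz, M.~M\"uller-Preussker, Nucl.\ Phys.\ B184
 (1981) 443.
\bibitem{MK} G.~M\"unster, C.~Kamp, {\it Dynamical suppression of large
 instantons}, hep-lat/0111017.
\bibitem{DP1} D.I.~Diakonov, V.Yu.~Petrov, Nucl.\ Phys.\ B245 (1984) 259.
\bibitem{DPW} D.I.~Diakonov, M.V.~Polyakov, C.~Weiss, {\it Hadronic matrix
 elements of gluon operators in the instanton vacuum}, hep-ph/9510232.
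\bibitem{Ver} J.J.M.~Verbaarschot, Nucl.\ Phys.\ B362 (1991) 33.
\bibitem{Shu95} E.V.~Shuryak, {\it Instanton size distribution: repulsion or
 the infrared fixed point?}, hep-ph/9503467.
\bibitem{AF} N.O.~Agasian, S.M.~Fedorov, {\it Instanton IR stabilization in
 the nonperturbative confining vacuum}, hep-ph/0111208.
\bibitem{scr} {\it Topological charge screening and the infrared behavior of
 the instanton density}, hep-ph/0611198.
\bibitem{Shu88} E.V.~Shuryak, Nucl.\ Phys.\ B302 (1988) 599.
\bibitem{SZ} E.~Shuryak, I.~Zahed, {\it The hadron-parton bridge, from the QCD
 vacuum to partons}, arXiv:2601.15085.
\bibitem{Cal} D.G.~Caldi, Phys.\ Rev.\ Lett.\ 39 (1977) 121.
\bibitem{CDG} C.G.~Callan, R.~Dashen, D.J.~Gross, Phys.\ Rev.\ D17 (1978) 2717.
\bibitem{CC} R.D.~Carlitz, D.B.~Creamer, Ann.\ Phys.\ 118 (1979) 429.
\bibitem{CM} C.E.I.~Carneiro, N.A.~McDougall, Nucl.\ Phys.\ B245 (1984) 293.
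\bibitem{SVZ} M.A.~Shifman, A.I.~Vainshtein, V.I.~Zakharov, Nucl.\ Phys.\ B163
 (1980) 46.
\bibitem{GMS} K.~Goeke, M.M.~Musakhanov, M.~Siddikov, {\it Low energy
 constants of $\chi$PT from the instanton vacuum model}, arXiv:0707.1997.
\bibitem{GK} K.~Gawedzki, A.~Kupiainen, Commun.\ Math.\ Phys.\ 102 (1985) 1.
\bibitem{NZ} X.X.~Nguyen, H.~Zessin, Math.\ Nachr.\ 88 (1979) 105.
\end{thebibliography}

\end{document}
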